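# Singular contact Fano varieties and the LeBrun–Salamon theorem for orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every smooth contact Fano variety is now known to be an adjoint variety. We extend this theorem to varieties with klt singularities, without assuming that the contact sheaf is invertible. Such a variety is a finite quotient of an adjoint variety if and only if it contains a twistor conic and is not covered by teardrop curves of degree less than two. This characterizes the quotients of Wolf spaces among compact positive quaternion-Kähler orbifolds. We also prove that such an orbifold whose singularities are all of type $\mathbb R^{4n}/\pm1$ is a Wolf space or $S^4/\mathbb Z_2$.

## 1. Introduction

### Known results

Let $\mathfrak g$ be a complex simple Lie algebra, $O\subset\mathfrak g$ its minimal nilpotent orbit, and $X_{\mathfrak g}=\mathbb P(O)$ its adjoint variety. Occhetta, Romano, Solá Conde and Wiśniewski [ORSW] proved that a contact Fano manifold of dimension $2n+1$ is an adjoint variety if its automorphism group is reductive of rank at least $\max(2,(n-3)/2)$.

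In 2026, OpenAI [OAI] removed all hypotheses on the automorphism group. This implies the LeBrun–Salamon conjecture: every compact positive quaternion-Kähler manifold is a Wolf space. Hu, Liu and Wan proved the conjecture independently [HLW1] and extended their proof to all contact Fano manifolds [HLW2]. Fu [Fu] gives an account of these proofs.

All these results assume smoothness. Singular contact Fano varieties are plentiful [Nam, Śm], and their conclusion fails for them, even up to finite quotients. We identify the obstruction.

### Definitions

A **contact Fano variety** of dimension $2n+1\ge3$ is $X=\operatorname{Proj}R$, where $R=\bigoplus_{d\ge0}R_d$, $R_0=\mathbb C$, and $Y=\operatorname{Spec}R$ is a normal klt variety whose smooth locus $Y_{\rm reg}$ carries a symplectic form $\omega$ of weight $1$. The graded pair $(Y,\omega)$ is part of the data. We write $a\cdot y$ for the action of $\mathbb C^*$, and $L=\mathcal O_X(1)$.

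This includes every klt Fano variety with a contact structure on its smooth locus: take the section ring of the contact sheaf. It also includes the twistor space of every compact positive quaternion-Kähler orbifold [Sal], [BG, Chapters 12–13].

A **twistor conic** is a morphism $\varphi:\mathbb C^2\to Y$ such that $\varphi(av)=a^2\cdot\varphi(v)$, $\varphi(\mathbb C^2\setminus0)\subset Y_{\rm reg}$, and the vector bundle on $\mathbb P^1$ defined by $\varphi^*T_Y$ is $\mathcal O(1)^{2n+2}$. For a contact manifold this means a rational curve along which $T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{2n}$.

Contact Fano manifolds contain twistor conics; this is the first step of the known proofs [Fu, §4]. So do twistor spaces of orbifolds: take the fibre over a regular point. More generally, when $Y_{\rm reg}$ is a hyperkähler cone on which $\mathbb H^*$ acts compatibly with the grading, the $\mathbb H^*$-orbits are twistor conics. See [NO, Od] for such structures on symplectic singularities.

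Let $Y^\circ\subset Y\setminus0$ be the open set where $Y$ has at worst quotient singularities. A *chart* is a presentation $\widetilde U\to U=\widetilde U/G$ of an open subset of $Y^\circ$, with $\widetilde U$ a ball and $G$ a finite linear group without reflections. It is étale over $U_{\rm reg}$.

Fix homogeneous generators $g_i$ of $R$, of degrees $d_i>0$. The *degree* of a nonconstant morphism $\gamma:\mathbb C\to Y$ is
$$\delta=\max_i\ \deg(g_i\circ\gamma)/d_i .$$
We call $\gamma$ an *affine curve* if it lies in $Y^\circ$, meets $Y_{\rm reg}$, and lifts locally to charts. Then $\delta$ is the $L$-degree of the induced map $\mathbb P^1\to X$.

An affine curve *closes up* if $\delta\in\mathbb Z$ and $s\mapsto s^\delta\cdot\gamma(1/s)$ extends over $s=0$ to a map into $Y^\circ$ that lifts to a chart. Otherwise it is a **teardrop**. When $X$ is an orbifold, a teardrop is a rational orbifold curve with exactly one cone point. A set of curves *covers* a variety if their union is a Zariski dense subset of it.

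### New results

**Theorem A.** *Let $X$ be a contact Fano variety containing a twistor conic. Then at least one of the following holds.*

1. *There are a simple Lie algebra $\mathfrak g$ and a finite group $\Gamma\subset\operatorname{Aut}\mathfrak g$ such that $Y\cong\overline O/\Gamma$ as graded symplectic varieties. In particular $X\cong X_{\mathfrak g}/\Gamma$.*
2. *$X$ is covered by teardrops of degree $1$.*
3. *$X$ is covered by teardrops of degree in $(1,2)$, and some divisor of $X$ is covered by teardrops of degree less than $1$.*

*Conversely, every variety in (1) contains a twistor conic and contains no teardrop. Hence a contact Fano variety satisfies (1) if and only if it contains a twistor conic and is not covered by teardrops of degree less than $2$.*

A contact manifold has no teardrops, so Theorem A extends the classification of [OAI, HLW2], and with it the theorem of [ORSW].

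In dimension four, quaternion-Kähler means self-dual Einstein, and the Wolf spaces are $S^4$ and $\mathbb{CP}^2$.

**Theorem B.** *Let $M$ be a compact connected quaternion-Kähler orbifold of dimension $4n$ with positive scalar curvature.*

1. *$M$ is a finite quotient of a Wolf space if and only if its twistor space is not covered by teardrops of degree less than $2$.*
2. *If every singular point of $M$ is of type $\mathbb R^{4n}/\pm1$, then, up to scale, $M$ is a Wolf space or $S^4/\langle\operatorname{diag}(1,-1,-1,-1,-1)\rangle$.*

Cases (2) and (3) of Theorem A both occur.

- If $\mathbb C^*$ acts freely on $Y\setminus0$, all degrees are integers, so (3) is impossible. Take $Y=\overline O\times\overline O$ for $\mathfrak{sl}_3$. It has twistor conics, and it has non-quotient singularities away from the vertex. So it satisfies (2).
- If $Y\setminus0$ is smooth, every affine curve of degree $1$ closes up, so (2) is impossible. Thus the simply connected inhomogeneous 3-Sasakian manifolds $\mathcal S(\mathbf p)$ of [BGM], with all weights odd, give examples of (3).

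We do not classify the varieties in these two cases.

### Method and credit

Two-pointed twistor conics were introduced by Wiśniewski [Wi]. The two-point function $c^2$ below, and the cancellation of its pole at a node in a smooth variety, come from [OAI, HLW1]. Descent along lines is an idea of Hwang [Hw], also used in those proofs.

In a contact manifold a conic can only break into two lines. Here it can break into a tree of curves of fractional degree passing through arbitrary singularities. The main new step is Proposition 4.1, which uses the symplectic form to control the two ends of such a tree. The exclusion of teardrops in Section 7 is also new.

## 2. Tools

Let $\mathrm{eu}$ be the Euler vector field and $\theta=\iota_{\rm eu}\omega$. Then $d\theta=\omega$ and $\theta(\mathrm{eu})=0$. Hence, for a map $f$ to $Y_{\rm reg}$ and a nowhere vanishing function $h$,
$$(h\cdot f)^*\theta=h\,f^*\theta.\tag{2.1}$$
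The vertex is a singular point of $Y$, since otherwise $\omega$ would have weight at least $2$. We use the following facts.

**(F1)** A klt variety has quotient singularities outside codimension three [GKKP, Proposition 9.3]. So $Z=Y\setminus Y^\circ$ has dimension at most $2n-1$.

**(F2)** Reflexive differential forms admit a functorial pull-back along all morphisms of klt varieties, extending the usual pull-back [Keb, Theorem 5.2]. Let $W$ be smooth and let $f:W\to Y$ meet $Y_{\rm reg}$. Then $f^*\theta$ and $f^*\omega$ are regular on $W$. Moreover, on a smooth subvariety $D\subset W$ the form $f^*\omega$ has rank at most $\dim f(D)$. For the last statement, factor $f|_D$ generically through a smooth open subset of $f(D)$.

**(F3)** The charts define a smooth Deligne–Mumford stack $\mathcal Y$ with coarse space $Y^\circ$. Put $\mathcal X=[\mathcal Y/\mathbb C^*]$. An affine curve that closes up gives a morphism $\mathbb P^1\to\mathcal X$. Morphisms from a proper orbifold curve to $\mathcal X$ form an algebraic stack [Ols] with the usual deformation theory. So the following facts from [Kol, II.3] hold with the same proofs.

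- A rational curve through a very general point is free.
- The evaluation map is smooth along a free curve.
- A general deformation of a free curve passes through a general point, misses any given closed subset of codimension two, and is transverse to any given reduced divisor.

**(F4)** A divisor in $Y^\circ$ is locally the zero set of one function. By Hurwitz's theorem, if a holomorphic disc in $Y^\circ$ meets a divisor without lying in it, so do all nearby discs.

**Lemma 2.1.** *Let $T$ be a smooth variety and $\psi:T\times\mathbb C\to Y$ a morphism meeting $Y_{\rm reg}$. Suppose that the general member $\gamma=\psi(z,\cdot)$ is nonconstant of degree $\delta$.*

*(a) If $\gamma^*\theta\neq0$, then $\delta>1$.*

*(b) If $\psi$ is dominant, then $\delta\ge1$.*

*Proof.* Write $\psi^*\theta=\sum_{l\ge0}t^l(f_l\,dt+\alpha_l)$, with functions $f_l$ and one-forms $\alpha_l$ on $T$. Choose $k\ge1$ with $k\delta\in\mathbb Z$. The map $(z,u)\mapsto u^{k\delta}\cdot\psi(z,u^{-k})$ extends to a morphism $T\times\mathbb C\to Y$. By (2.1) and (F2), the form $u^{k\delta}\psi^*\theta$, with $t=u^{-k}$, is regular at $u=0$. Thus $f_l=0$ for $l\ge\delta-1$, and $\alpha_l=0$ for $l>\delta$. This proves (a).

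If $\delta<1$, then $\psi^*\theta=\alpha_0$, so $\iota_{\partial_t}\psi^*\omega=0$. For dominant $\psi$ this forces $\partial_t\psi=0$, a contradiction. ∎

A **line** is an affine curve of degree $1$ that closes up. We identify it with the homogeneous map $\lambda(s,t)=s\cdot\gamma(t/s)$ from $\mathbb C^2\setminus0$ to $Y^\circ$.

## 3. The two-point function

A twistor conic is given by binary forms
$$g_i\circ\varphi=\sum_{j=0}^{2d_i}a_{ij}\,s^{2d_i-j}t^j .$$
Equivalently, it is a section of the smooth fibration $(\mathbb C^2\setminus0)\times_{\mathbb C^*}Y_{\rm reg}\to\mathbb P^1$ with normal bundle $\mathcal O(1)^{2n+2}$. So twistor conics form a smooth scheme. Fix a connected component $H$ of it. The group $GL_2$ acts on $H$ by reparametrization. Put
$$x=\varphi(1,0),\qquad y=\varphi(0,1),\qquad \xi=\partial_t\varphi(1,0),\qquad \eta=\partial_s\varphi(0,1).$$
A section of $\mathcal O(1)$ is freely determined by two values, or by one 1-jet. Hence $(x,y):H\to Y_{\rm reg}\times Y_{\rm reg}$ is étale, and so are $(x,\xi),(y,\eta):H\to TY_{\rm reg}$.

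Let $\Phi:H\times\mathbb C^2\to Y$ be the evaluation map. The regular form $\Phi^*\theta$ has weight $2$ in $(s,t)$ and vanishes on $s\partial_s+t\partial_t$. Therefore
$$\Phi^*\theta=\tfrac c2(s\,dt-t\,ds)+s^2x^*\theta+st\,\beta+t^2y^*\theta\tag{3.1}$$
for a function $c$ and a one-form $\beta$ on $H$. Differentiate, and contract with $\partial_t$ at $(1,0)$ and with $\partial_s$ at $(0,1)$. This gives
$$\omega(\xi,dx)=\beta-\tfrac12dc,\qquad \omega(\eta,dy)=\beta+\tfrac12dc.\tag{3.2}$$
From (3.1) and (3.2),
$$c=2\theta(\xi)=-2\theta(\eta),\qquad dc=\omega(\eta,dy)-\omega(\xi,dx).\tag{3.3}$$
In particular $c\not\equiv0$. We regard $c$ as a multivalued function of $(x,y)$. By (3.3), its derivative along $\mathrm{eu}$ in either variable is $c/2$.

## 4. Degenerations in codimension one

Let $\pi:\Sigma\to Y\times Y$ be the normalization of $Y\times Y$ in $\mathbb C(H)$. Let $E\subset\Sigma$ be a prime divisor. Both $x$ and $y$ map its generic point into $Y_{\rm reg}$. We call $E$ *interior* if all $a_{ij}$ are regular along $E$, and *boundary* otherwise. Along an interior divisor, $\xi$, $\eta$ and $c$ are regular.

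Fix a boundary divisor $E$. Let $f$ be a local equation of $\pi(E)$ at its generic point. If $\pi(E)$ is pulled back from one factor, take $f$ from that factor. Adjoin a root $\tau=f^{1/e}$, with $e$ sufficiently divisible. By Abhyankar's lemma we obtain a smooth variety $S$, étale over $\{\tau^e=f\}$, in which $E'=\{\tau=0\}$ is a smooth prime divisor lying over $E$. After shrinking $S$, the complement $S\setminus E'$ maps étale to $H$. Let $v$ be the order of vanishing along $E'$.

Consider the lower convex hull of the points $(j/d_i,\ v(a_{ij})/d_i)$. It runs from $(0,0)$ to $(2,0)$, because $x$ and $y$ are regular and nonzero along $E'$. It passes below the horizontal axis, because $E$ is a boundary divisor.

Let its first edge have slope $-\rho_1<0$ and horizontal length $\delta_1$. Let its last edge have slope $\rho_2>0$ and horizontal length $\delta_2$. Then
$$\delta_1,\delta_2>0,\qquad \delta_1+\delta_2\le2.\tag{4.1}$$
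By the choice of $e$, the $\rho_i$ are integers. Put $\varepsilon_i=\tau^{\rho_i}$. The maps
$$\Psi_1(z,t)=\varphi_z(1,\varepsilon_1t),\qquad \Psi_2(z,s)=\varphi_z(\varepsilon_2s,1)$$
extend to morphisms $S\times\mathbb C\to Y$. Let $\psi_i$ be their restrictions to $E'\times\mathbb C$, and put $\gamma_i=\psi_i(z,\cdot)$ for general $z\in E'$. The curve $\gamma_i$ has degree $\delta_i$, and $\gamma_1(0)=x(z)$, $\gamma_2(0)=y(z)$.

**Proposition 4.1.** *Both $\gamma_1$ and $\gamma_2$ are affine curves. Moreover:*

*(a) If $E$ dominates both factors, then $\delta_1=\delta_2=1$ and both families cover $Y$.*

*(b) If $\pi(E)=Y\times P$ for a divisor $P$, then $1<\delta_1<2$ and $\delta_2<1$. The curves $\gamma_1$ cover $Y$, and the curves $\gamma_2$ cover $P$.*

The remaining case $\pi(E)=P\times Y$ is symmetric to (b), by exchanging $s$ and $t$.

*Proof.* By that symmetry, it suffices to prove the first assertion for $\gamma_1$ and arbitrary $E$. Write $\varepsilon=\varepsilon_1$ and $a=\varepsilon c$. The vector $\varepsilon\xi=\partial_t\Psi_1|_{t=0}$ is regular on $S$, and so is $a=2\theta(\varepsilon\xi)$.

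Along the fibres of $y$ in $S\setminus E'$ we have $\beta=-dc/2$, by (3.2). There (3.1) becomes
$$\Psi_1^*\theta=x^*\theta+\tfrac12(a\,dt-t\,da)+\rho_1\,ta\,\frac{d\tau}{\tau}.\tag{4.2}$$
Let $T$ be a component of a general fibre of $y|_{E'}$.

*Step 1: the case where $E$ dominates the second factor.* Near a general point of $E'$, the fibres of $y$ in $S$ are smooth and transverse to $E'$. The map $x$ immerses $T$ as a hypersurface of $Y_{\rm reg}$.

All terms of (4.2) except possibly the last are regular along $E'$. So the last is regular too, and $a$ vanishes on $E'$. Restricting (4.2) to $T\times\mathbb C$ gives $\psi_1^*\theta=x^*\theta$. Thus
$$\psi_1^*\omega=x^*\omega\quad\text{on }T\times\mathbb C,\tag{4.3}$$
where $x^*\omega$ has rank $2n$ on $T$.

*Step 2: the case $\pi(E)=Y\times P$.* Now $S$ has local coordinates $(x,y',\tau)$, where $y'$ are coordinates on $P$. The function $\tau$ is locally constant on the fibres of $y$, so the last term of (4.2) disappears. Letting $\tau\to0$ gives
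$$\psi_1^*\theta=x^*\theta+\tfrac12(a\,dt-t\,da),\qquad \psi_1^*\omega=x^*\omega+da\wedge dt\quad\text{on }T\times\mathbb C,\tag{4.4}$$
where $x^*\omega$ has rank $2n+2$ on $T$.

We claim that $a\not\equiv0$ on $E'$. The reparametrized conic $\varphi(s,t+bs)$ has the same point $y$, has first point $\varphi(1,b)$, and has $\xi=\partial_t\varphi(1,b)$. So for $\tau\ne0$ and small $t$,
$$\partial_t\Psi_1(x,y',\tau,t)=(\varepsilon\xi)\bigl(\Psi_1(x,y',\tau,t),\,y',\,\tau\bigr).$$
Both sides are holomorphic near $\tau=t=0$, so the identity holds there too.

By (3.3), $da=-\omega(\varepsilon\xi,dx)$ when $(y',\tau)$ is fixed. If $a$ vanished on $E'$, then so would $\varepsilon\xi$. The identity would then make $\gamma_1$ constant, contradicting $\delta_1>0$. This proves the claim. Hence $\gamma_1^*\theta=\frac a2dt\neq0$, and Lemma 2.1(a) gives $\delta_1>1$.

*Step 3: $\gamma_1$ lies in $Y^\circ$.* Otherwise $\psi_1^{-1}(Z)$ contains a locally closed subvariety $D\subset T\times\mathbb C$ that is étale over $T$. By (4.3) or (4.4), the form $\psi_1^*\omega$ has rank at least $2n$ on $D$. In the case (4.4) this holds because $da\wedge dt$ has rank at most $2$. But (F1) and (F2) bound this rank by $2n-1$, a contradiction.

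*Step 4: $\gamma_1$ lifts to charts.* Take a chart $\widetilde U\to U$ at $\gamma_1(t_0)$. Take a small closed disc around $t_0$ which, with its centre removed, is mapped into $U_{\rm reg}$. For nearby $z'\in S\setminus E'$, the map $\Psi_1(z',\cdot)$ sends the whole disc into $U_{\rm reg}$. So the image of the boundary circle under $\gamma_1$ is null-homotopic in $U_{\rm reg}$. Therefore $\gamma_1$ lifts to $\widetilde U$ on the punctured disc. The lift is bounded, so it extends over $t_0$. Thus $\gamma_1$ is an affine curve.

*Step 5: degrees.* In case (a), both $\psi_i$ are dominant. Lemma 2.1(b) and (4.1) give $\delta_1=\delta_2=1$.

In case (b), $\psi_1$ is dominant. Step 2 and (4.1) give $1<\delta_1<2$ and $\delta_2<1$. The closure of the image of $\psi_2$ is irreducible and contains $P$. It is not $Y$, by Lemma 2.1(b). So it equals $P$. ∎

In case (b), both curves are teardrops, since their degrees are not integers.

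In case (a), whether $\gamma_i$ closes up is independent of the general point $z$. Indeed, after shrinking $E'$, the point at infinity lies in $Y^\circ$ for all $z$ or for none. In the first event, the monodromy in a chart around infinity is locally constant in $z$.

Call $E$ **good** if $\gamma_1$ and $\gamma_2$ are both lines. A good divisor dominates both factors. By Proposition 4.1, *a boundary divisor that is not good gives case (2) or (3) of Theorem A.*

**Proposition 4.2.** *Let $E$ be good.*

*(a) The function $c$ and the vectors $c\xi$ and $c\eta$ are regular along $E$.*

*(b) Let $z_k\in S\setminus E'$ tend to a general point $z\in E'$. If each conic $\varphi_{z_k}$ meets a given closed subset of $X$, then so does one of the two lines at $z$.*

*Proof.* Since $\delta_1=\delta_2=1$, we have $\rho_1=\rho_2=:\rho$. Put $\varepsilon=\tau^\rho$, $p=\varepsilon/t$, $q=\varepsilon t$ and $N=p\cdot\varphi(1,t)$. Then
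$$g_i\circ N=\sum_{j\le d_i}a_{ij}\varepsilon^{j}p^{d_i-j}+\sum_{j>d_i}a_{ij}\varepsilon^{2d_i-j}q^{j-d_i}.$$
The coefficients are regular on $S$. So $N$ extends to $\{pq=\varepsilon^2\}\subset S\times\mathbb C^2$. Over $z\in E'$, its two branches are $p\cdot\gamma_1(1/p)$ and $q\cdot\gamma_2(1/q)$.

In $X$, each conic is the union of the images of $\Psi_1$ and $\Psi_2$ on the closed unit disc and of $N$ on $\{|p|,|q|\le1\}$. Part (b) follows by compactness.

For (a), restrict to a disc with coordinate $\tau$, transverse to $E'$ at a general point. Take a chart $\widetilde U\to U$ at the point $N(0,0)\in Y^\circ$. For a small fixed $r$ and all small $\tau\ne0$, the annulus
$$A_\tau=\{pq=\varepsilon^2,\ |p|,|q|\le r\}$$
is mapped into $U_{\rm reg}$, inside a fixed compact subset of $U$. The image of the circle $|p|=r$ is homotopic in $U_{\rm reg}$ to the corresponding loop at $\tau=0$. That loop lifts to a closed loop in $\widetilde U$, because $\gamma_1$ closes up. So $N|_{A_\tau}$ lifts to $\widetilde U$.

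The form $\theta$ is holomorphic on $\widetilde U$. Hence $N^*\theta$ is a sum of $2n+2$ terms $F\,dG$, with $F,G$ holomorphic on $A_\tau$ and bounded by a constant $K$ independent of $\tau$. Expand $F=\sum F_lp^l$. Cauchy's estimates give, for $l\ge0$,
$$|F_l|\le Kr^{-l},\qquad |F_{-l}|\le K(|\varepsilon|^2/r)^l,$$
and likewise for $G$. Therefore
$$\oint F\,dG=2\pi i\sum_{l\in\mathbb Z}l\,F_{-l}G_l=O(|\varepsilon|^2).$$
On the other hand, (2.1) and (3.1) give $N^*\theta=\frac{\varepsilon c}{2}\frac{dt}{t}$ on $A_\tau$. Hence $v(c)\ge\rho$. Since $\varepsilon\xi$ and $\varepsilon\eta$ are regular, (a) follows. ∎

## 5. Descent

**Proposition 5.1.** *Suppose that every boundary divisor is good. Then there is a normal finite Galois cover $\widetilde Y\to Y$, étale over $Y_{\rm reg}$, such that a branch of $c^2$ is a regular function on $\widetilde Y\times\widetilde Y$.*

*Proof.* We treat two cases together.

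- If there is no boundary divisor, put $F=c$, and let a *test curve* be a member of $H$.
- Otherwise put $F=c^2$, and let a *test curve* be a line contained in $Y_{\rm reg}$.

By (3.3), Proposition 4.2(a) and the normality of $\Sigma$, the function $F$ is regular on $\Sigma$. For the same reasons, $dF$ is a regular section of $\pi^*\Omega^1_{Y\times Y}$ over $Y_{\rm reg}\times Y_{\rm reg}$.

Let $\Sigma_F$ be the normalization of $Y\times Y$ in $\mathbb C(Y\times Y)(F)$. Let $V\subset Y_{\rm reg}\times Y_{\rm reg}$ be the dense open set over which $\pi$ is étale and $F$ separates the sheets of $\Sigma_F$. The diagonal torus of $GL_2$ scales $F$ by a character. So $V$ and the branch locus of $\Sigma_F$ are invariant under $\mathbb C^*\times\mathbb C^*$. Fix a general point $x_0\in Y$.

*Step 1: $F$ is linear on test curves.* Let $\lambda:\mathbb C^2\setminus0\to Y_{\rm reg}$ be a test curve such that $(x_0,\lambda)$ meets $V$. Let $h$ be a local branch of $F(x_0,\lambda(s,t))$. In both cases
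$$s\,\partial_sh+t\,\partial_th=h,$$
since $c$ has weight $\frac12$ in $y$.

The branches of $\partial_sh=\langle dF,\partial_s\lambda\rangle$ are locally bounded on $\mathbb C^2\setminus0$, because $dF$ is regular and $\pi$ is finite. Their elementary symmetric functions are therefore regular on $\mathbb C^2\setminus0$. They are homogeneous of degree $0$, hence constant. So $\partial_sh$ is constant, and likewise $\partial_th$. Thus $h$ is a linear form.

Suppose now that the branch locus of $\Sigma_F$ contains a prime divisor $\Delta$. By symmetry we may assume that $\Delta$ dominates the first factor. Its fibre over $x_0$ is a $\mathbb C^*$-invariant divisor $\Delta_0\subset Y$. Intersections with $\Delta_0$ are understood away from the vertex.

*Step 2: a general member of $H$ meets $\Delta_0$.* If $\Delta$ also dominates the second factor, then $\Delta_0$ meets the open set $y(H)$. Since $(x,y)$ is étale, some member of $H$ has $y\in\Delta_0$ and $x\notin\Delta_0$.

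If instead $\Delta=Y\times\Delta_0$, take a prime divisor of $\Sigma$ over $\Delta$. It is interior, since good divisors dominate both factors. Its general point gives a limit $\varphi$ of members of $H$ with $\varphi(0,1)\in\Delta_0\cap Y_{\rm reg}$ and $\varphi(1,0)\notin\Delta_0$.

In either case, (F4) shows that the conics in a nonempty Euclidean open subset of $H$ meet $\Delta_0$. The condition is constructible, so a general conic meets $\Delta_0$.

*Step 3: some free test curve meets $\Delta_0$, as do its small deformations.* If there is no boundary divisor, this is Step 2. Otherwise take the two lines at a very general point of a good divisor. Each passes through a very general point of $Y$, so each is free and not contained in $\Delta_0$. By Step 2 and Proposition 4.2(b), one of them meets $\Delta_0$. By (F4) and (F3), its general small deformation still meets $\Delta_0$ and lies in $Y_{\rm reg}$.

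*Step 4: conclusion.* By (F3), we obtain a test curve as in Step 1 that meets $\Delta_0$ transversally at a general point of one of its components. A small loop in the test curve around this point permutes the sheets of $\Sigma_F$ nontrivially. But by Step 1 those sheets carry distinct linear forms, which have no monodromy. This is a contradiction.

By purity of the branch locus, $\Sigma_F$ is étale over $Y_{\rm reg}\times Y_{\rm reg}$. The corresponding finite-index subgroup of $\pi_1(Y_{\rm reg})\times\pi_1(Y_{\rm reg})$ contains $\Lambda\times\Lambda$ for some normal subgroup $\Lambda$ of finite index. Let $\widetilde Y$ be the normalization of $Y$ in the cover defined by $\Lambda$. Then $\widetilde Y\times\widetilde Y$ maps to $\Sigma_F$, and we pull back $c^2$. ∎

## 6. Proof of Theorem A

By Section 4, we may assume that every boundary divisor is good, and we must prove (1).

Take $\widetilde Y=\operatorname{Spec}\widetilde R$ from Proposition 5.1, with Galois group $\widetilde\Gamma$. Let $B\ne0$ be the regular function on $\widetilde Y\times\widetilde Y$ given by $c^2$. A finite cover of $\mathbb C^*$ acts on $\widetilde Y$. So $\widetilde R$ is graded by rational numbers, with finite-dimensional pieces.

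The Poisson bracket has weight $-1$. Hence $\mathfrak g:=\widetilde R_1$ is a finite-dimensional Lie algebra. It contains $B_x=B(x,\cdot)$ for every $x\in\widetilde Y$.

**An identity in $\mathfrak g$.** Near a general point $(x,y)\in\widetilde Y\times\widetilde Y$, choose a holomorphic family of conics $\varphi\in H$ joining the images of $x$ and $y$, with $c^2=B(x,y)$. Since $\mathbb C^2\setminus0$ is simply connected, $\varphi$ lifts to a map $\widetilde\varphi$ into $\widetilde Y$ with $\widetilde\varphi(0,1)=y$. Then $\widetilde\varphi(1,0)=\sigma x$ for a locally constant $\sigma\in\widetilde\Gamma$. After translating the first variable of $B$ by $\sigma^{-1}$, we may assume $\sigma=1$.

By (3.3), the Hamiltonian vector field of $B_x$ at $y$ is $2c\eta$. The reparametrization $\varphi(s+bt,t)$ preserves $x$ and $c$. So the integral curve of this field through $y$ is $b\mapsto\widetilde\varphi(2cb,1)$.

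For $h\in\mathfrak g$, the function $h\circ\widetilde\varphi$ is a quadratic form whose coefficient of $s^2$ is $h(x)$. Differentiating twice along the integral curve gives
$$\{B_x,\{B_x,h\}\}=8\,h(x)\,B_x.\tag{6.1}$$
By the identity principle, this holds for all $x\in\widetilde Y$ and $h\in\mathfrak g$.

**The algebra $\mathfrak g$ is simple.** A nonzero $h\in\mathfrak g$ has $h(x)\neq0$ for general $x$. By (6.1), every nonzero ideal therefore contains all $B_x$. By (6.1) again, no nonzero ideal is abelian. So $\mathfrak g$ is semisimple, and any two nonzero ideals intersect nontrivially. Hence $\mathfrak g$ is simple.

**The moment map.** For general $x$, put $e=B_x$. By (6.1), $(\operatorname{ad}e)^2$ has image $\mathbb Ce$. So $e$ is nilpotent, and under a Jacobson–Morozov triple $\mathfrak g$ is a sum of one three-dimensional module and modules of dimension at most two. Thus $e$ spans the top piece of the associated grading. Its line is stabilized by a parabolic subgroup, so $e\in O$.

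For $e\in O$ one has $(\operatorname{ad}e)^2h=8\langle e,h\rangle e$, where $\langle\ ,\ \rangle$ is a fixed nonzero multiple of the Killing form. Comparison with (6.1) gives $h(x)=\langle B_x,h\rangle$. So the moment map $\mu:\widetilde Y\to\mathfrak g^*\cong\mathfrak g$, defined by $\mu(x)(h)=h(x)$, takes values in $\overline O$.

The simply connected group $G$ with Lie algebra $\mathfrak g$ acts on each graded piece of $\widetilde R$, and hence on $\widetilde Y$. The map $\mu$ is equivariant and Poisson. Since $(y,\eta)$ is étale, the vectors $2c\eta$ span $T_y\widetilde Y$ as $x$ varies. So $d\mu$ is generically injective. It follows that $\widetilde O=\mu^{-1}(O)$ is a single open $G$-orbit, finite and étale over $O$.

The complement of $O$ in $\overline O$ is a point. Hence $\mathbb C[\widetilde O]$ is the integral closure of $\mathbb C[\overline O]$ in $\mathbb C(\widetilde O)$. The normal ring $\widetilde R$ lies between these two rings and has fraction field $\mathbb C(\widetilde O)$. Therefore $\widetilde R=\mathbb C[\widetilde O]$.

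The variety $\overline O$ is normal. The orbit $O$ is simply connected except in type C, where $O=(\mathbb C^{2n+2}\setminus0)/\pm1$ [CM]. In all cases, the part of $\widetilde R$ of integral weight is $\mathbb C[\overline O]$. Since $R=\widetilde R^{\widetilde\Gamma}$ has integral weights, $R=\mathbb C[\overline O]^{\widetilde\Gamma}$. The group $\widetilde\Gamma$ acts on the generating space $\mathfrak g$ through a finite subgroup $\Gamma\subset\operatorname{Aut}\mathfrak g$. This proves (1).

**The converse.** Let $Y=\overline O/\Gamma$. The group $\Gamma$ acts symplectically on $O$, so it acts freely outside codimension two. The conic of a highest-root $\mathfrak{sl}_2$ is a twistor conic of $X_{\mathfrak g}$ [Fu, §2.3]. A general $G$-translate lies in the free locus and descends to a twistor conic of $X$.

The map $O\to Y\setminus0$ supplies the charts. Since $\mathbb C$ is simply connected, an affine curve $\gamma$ lifts to a map $\widetilde\gamma:\mathbb C\to O\subset\mathfrak g$. Since $\overline O\to Y$ is finite and graded, $\widetilde\gamma$ is polynomial of the same degree $\delta$. So $\delta$ is an integer, and $s^\delta\widetilde\gamma(1/s)$ extends to a map into $O$. Thus $\gamma$ closes up. ∎

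## 7. Proof of Theorem B

Here $Y^\circ=Y\setminus0$, and $\mathcal X$ is the twistor orbifold of $M$.

### Part (1)

The twistor space of a finite quotient of a Wolf space is $[X_{\mathfrak g}/\Gamma]$, which has no teardrops.

Conversely, suppose that $X$ is not covered by teardrops of degree less than $2$. Theorem A gives $\mathcal X=[X_{\mathfrak g}/\Gamma]$. The map $\mathcal X\to M$ is an orbifold $S^2$-bundle, so it induces an isomorphism of orbifold fundamental groups. Hence the universal orbifold cover $\widetilde M$ is compact and has twistor space $X_{\mathfrak g}$.

Every isotropy element of $\widetilde M$ fixes a point of the twistor sphere above it. So $\widetilde M$ is a manifold. It is a Wolf space by [OAI, HLW1], or by [Hit] when $n=1$.

### Part (2)

The isotropy element $-1$ acts trivially on its twistor fibre and on $L$ along that fibre. So $\mathbb C^*$ acts freely on $Y\setminus0$.

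It follows that every nonconstant morphism $\gamma:\mathbb C\to Y$ has integral degree. Indeed, if $\delta$ has denominator $k$, then $\lim_{u\to0}u^{k\delta}\cdot\gamma(u^{-k})$ is a nonzero point of $Y$ fixed by the $k$-th roots of unity.

We show that every boundary divisor is good. Suppose not. By Proposition 4.1 and symmetry, some limit curve $\gamma_1$ is a teardrop of degree $1$ through a very general point. Its point at infinity lies on the twistor fibre $C$ over a singular point of $M$. Let $\widehat C\subset Y\setminus0$ be the cone over $C$.

For a teardrop $\gamma$ of degree $1$ with point at infinity on $C$, write
$$\lambda(s,t)=s\cdot\gamma(t/s),\qquad y=\lambda(1,0),\qquad w=\lambda(0,1)\in\widehat C,\qquad \zeta=\partial_t\lambda(1,0).$$
By Lemma 2.1(a), $\lambda^*\theta=0$.

*Step 1: the family of teardrops.* The map $\lambda(u^2,t)$ defines a morphism $\mathbb P(1,2)\to\mathcal X$. The bundle defined by $T_{\mathcal Y}$ splits on $\mathbb P(1,2)$ as $\bigoplus\mathcal O(b_i)$ [MT].

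For $\gamma_1$ all $b_i$ are nonnegative, since $\gamma_1$ passes through a very general point. The symplectic form pairs $b_i$ with $2-b_i$. Exactly $2n$ of the $b_i$ are odd, by the action of $-1$ at the cone point. So the bundle is
$$\mathcal O(2)\oplus\mathcal O(1)^{2n}\oplus\mathcal O .$$

Let $\mathcal T$ be the component containing $\gamma_1$ of the space of maps $\lambda$ with this splitting type. It is smooth, and $y:\mathcal T\to\mathcal Y$ is smooth of relative dimension one. Rescaling $t$ accounts for this dimension. So the quotient of $\mathcal T$ by the rescalings of $s$ and $t$ is étale over $\mathcal X$. Let $\nu:X'\to X$ be the normalization of $X$ in the function field of this quotient.

*Step 2: a distinguished point on each teardrop.* Near $C$, the variety $X$ is $W/\pm1$, where $W$ is the twistor space of a ball. On $W$ we have $L=A^{\otimes 2}$, with $A|_C=\mathcal O(1)$ and normal bundle $N_C=\mathcal O(1)^{2n}$. Lift the involution to $A$ so that it acts trivially on $A|_C$. Let $I$ be the ideal of $C$ in $W$.

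Since $H^1(C,S^2N_C^*\otimes A)=0$, a basis $a_0,a_1$ of $H^0(C,A)$ lifts to even sections of $A$ modulo $I^4$. A basis $z_1,\dots,z_{2n}$ of $H^0(C,N_C^*\otimes A)$ gives odd sections of $A$ modulo $I^3$. To these orders, $(a,z)$ are coordinates of weight $\frac12$ on the punctured total space of $A^{-1}$, along the preimage $\mathbb C^2\setminus0$ of $C$.

Modulo terms of order four in $(z,dz)$, the even form $\theta$ is
$$\sum f_k(a)\,da_k+\sum f_{kij}(a)\,z_iz_j\,da_k+\sum b_{ij}(a)\,z_i\,dz_j .$$
The coefficients are holomorphic on $\mathbb C^2\setminus0$, and homogeneous of degrees $1$, $-1$ and $0$ respectively. So they are linear, zero and constant respectively. The condition $\theta(\mathrm{eu})=0$ now gives
$$\theta\equiv b_0\,(a_0\,da_1-a_1\,da_0)+\sum b_{ij}z_i\,dz_j,$$
with $(b_{ij})$ skew-symmetric. Here $b_0\neq0$, since $C$ is transverse to the contact distribution.

Along $\lambda(u^2,1)$ write $a=a'+u^2a''+O(u^4)$ and $z=uz'+O(u^3)$. The coefficient of $u\,du$ in $\lambda^*\theta=0$ gives $\det(a',a'')=0$. Hence there is a unique number $\kappa=\kappa(\lambda)$ such that
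$$\partial_s(\sigma\circ\lambda)(0,1)=\kappa\,\sigma(w)\qquad\text{for }\sigma=a_0^2,\ a_0a_1,\ a_1^2.\tag{7.1}$$

These three $\sigma$ are functions on the first infinitesimal neighbourhood of $\widehat C$ in $Y$. They are algebraic by GAGA, and they have no common zero on $\widehat C$. So $\kappa$ is regular on $\mathcal T$, and it stays regular in any limit of maps $\lambda$ with $w\neq0$.

By (7.1), replacing $\lambda(s,t)$ by $\lambda(s,bt+b's)$ replaces $\kappa$ by $(\kappa+b')/b$. Thus $\kappa$ vanishes for exactly one position of $y$ on the affine part of each teardrop. By Step 1, the image of $\{\kappa=0\}$ has as its closure a divisor $D\subset X$.

The curve $\gamma_1$ meets $D$ and is not contained in it. Applying (F4) to $\Psi_1$ shows that a general twistor conic meets $D$.

*Step 3: a twisted one-form.* The covector $\varpi=\kappa\,\omega(\zeta,\cdot)$ at $y$ is unchanged by rescaling $t$. It has weight $1$, and it vanishes on $\mathrm{eu}$ because $\theta(\zeta)=0$. So $\varpi$ is a nonzero rational section of $\nu^*(\Omega_X^1\otimes L)$.

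We claim that $\varpi$ is regular over $X_{\rm reg}$. Take a prime divisor of $X'$. Over a finite extension of its valuation ring, choose a representative $\lambda$ such that $y$ specializes into $Y_{\rm reg}$. Rescale $t$ so that $\lambda(1,t)$ has integral coefficients and nonconstant reduction.

The degree of this reduction is a positive integer and is at most $1$. So it equals $1$, which means that $w$ has nonzero reduction. Hence both $\kappa$ and $\zeta$ are regular along the divisor. The claim follows from the normality of $X'$.

*Step 4: the contradiction.* Let $f:\mathbb P^1\to X_{\rm reg}$ be a general twistor conic. By Step 2 and (F3), it meets $D$ at a general point of one of its components. Choose a point of $X'$ above it where $\kappa=0$. Let $C'$ be the normalization of a component of $\mathbb P^1\times_XX'$ through that point.

Evaluating $\varpi$ on the tangent direction of $f$ gives a section on $C'$ of the pull-back of $\Omega^1_{\mathbb P^1}\otimes f^*L\cong\mathcal O$. This section has a zero, so it vanishes identically.

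However, $(x,\xi)$ is étale, so $f$ passes through a general point of $X$ in a general direction. None of the finitely many nonzero values of $\varpi$ above that point vanishes on that direction. This contradiction shows that every boundary divisor is good.

*Step 5: the quotients.* By Section 6 and part (1), $M=\widetilde M/\Gamma$ with $\widetilde M$ a Wolf space. Let $1\neq g\in\Gamma$. By the holomorphic Lefschetz formula, $g$ fixes a point of $X_{\mathfrak g}$, and hence a point of $\widetilde M$. Its differential there is $-1$, so $g$ is a geodesic symmetry. It therefore acts by $(-1)^j$ on the piece $\mathfrak g_j$ of a highest-root grading $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$.

A long root vector in $\mathfrak g_1$ would give a fixed point of $X_{\mathfrak g}$ at which $g$ acts on $L$ by $-1$. This is excluded, so $\mathfrak g$ has type C and $\widetilde M=\mathbb{HP}^n$. A geodesic symmetry of $\mathbb{HP}^n$ fixes a copy of $\mathbb{HP}^{n-1}$. Since all fixed points are isolated, $n=1$.

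Finally, the product of two distinct geodesic symmetries of $S^4$ fixes a two-sphere. So $|\Gamma|\le2$. ∎
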